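\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Estimating free-energy surfaces: Near-optimal sample complexity for Gibbs families with several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

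\begin{abstract}
We study how many samples from a $d$-parameter Gibbs family are needed to learn its partition function, to relative error $\epsilon$, at every point of a parameter box. Harris and Kolmogorov answered this question for $d=1$. We answer it for every fixed $d$, up to logarithmic factors and with no smoothness assumption. If the log-partition function varies by at most $q$ over the box, the sample complexity is $\widetilde\Theta(s^{\max\{2,d\}}/\epsilon^2)$. Here $s=\sqrt q$ for general statistics, and $s=\min\{\sqrt q,n\}$ for statistics with values in $\{0,\dots,n\}^d$. In particular, a whole two-parameter surface costs no more, in the worst case, than a single ratio of partition functions. To estimate also every entry of the density of states that has probability at least $\delta$ at some parameter, a further $\widetilde\Theta(s^d/(\delta\epsilon^2))$ samples are necessary and sufficient.
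\end{abstract}

\tableofcontents

\section{Introduction}

Many computations in statistical physics, statistics and approximate counting concern the normalizing constant
\[
Z(\beta)=\sum_{\omega\in\Omega}e^{\ip{\beta}{H(\omega)}},\qquad H:\Omega\to\R^d,
\]
of a family of distributions from which we can sample. Often the whole function is wanted. A phase diagram in temperature and field is one example, and a likelihood surface for an exponential family is another. Samples are usually the expensive resource, so we ask how many are needed.

The answer is known for one parameter. For two or more parameters we know of no matching upper and lower bounds. We supply them in every fixed dimension, both for the partition function and for the density of states. We first review the relevant work.

\paragraph{Cooling schedules.}
Let $d=1$, and let $q$ bound the variation of $\log Z$ over an interval. \v{S}tefankovi\v{c}, Vempala and Vigoda \cite{SVV09} estimated the ratio of $Z$ at the two endpoints from $\widetilde O(q/\epsilon^2)$ samples, using an adaptive schedule of about $\sqrt q$ temperatures. Huber \cite{Hub15} and Kolmogorov \cite{Kol18} reduced the logarithmic factors, and \cite{Kol18} proved a lower bound of order $q/\epsilon^2$.

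The closest work to ours is that of Harris and Kolmogorov \cite{HK24}. They estimate $Z$ on the whole interval, together with the counts $|H^{-1}(x)|$. Their leading terms are $\widetilde O(q/\epsilon^2)$ in general and $\widetilde O(n^2/\epsilon^2)$ for $H\in\{0,\dots,n\}$, and they show that these are optimal up to logarithms. One can run their algorithm along each line of a $d$-dimensional grid. However, a grid that is fine enough for interpolation costs an additional factor polynomial in $1/\epsilon$ and in the size of the system.

\paragraph{Umbrella sampling and reweighting.}
In practice one samples at finitely many parameters, called windows. One estimates their relative normalizing constants from overlaps and then reweights the pooled samples \cite{TV77,Ben76,Var85,FS89,SC08,TVWD16}. Lee, Santana-Gijzen and Weare \cite{LSW26} prove non-asymptotic relative error bounds for such a method, with Gaussian windows on a lattice and a smooth marginal. Their sampling model differs from ours, and their sample size per window is polynomial in the number of windows. As they do, we discard weakly overlapping pairs of windows, and we bound the error of the weights separately from the error of the final averages.

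\paragraph{Several parameters.}
Three difficulties arise when $d\ge2$. First, the family may have first-order transitions along unknown hypersurfaces, so the windows must be located by sampling. Second, errors in the normalizing constants accumulate along chains of windows. Third, for integer statistics the overlap structure may be stretched along lattice directions that change from place to place. We show that none of these costs more than logarithmic factors: for $d\ge2$, about $s^d$ windows with an average of $\widetilde O(1/\epsilon^2)$ samples each are enough.

\subsection{Problem Statement \& Assumptions}

Let $\nu$ be an unknown finite nonzero measure on $\R^d$, the \emph{density of states}. In the example above, $\nu(\{x\})=|H^{-1}(x)|$. Define
\[
Z(\beta)=\int e^{\ip\beta x}\,\nu(dx),\qquad F(\beta)=\log Z(\beta),\qquad \mu_\beta(dx)=e^{\ip\beta x-F(\beta)}\,\nu(dx).
\]
Fix a box $B=\prod_{i=1}^d[\beta_i^-,\beta_i^+]$ with $0<\beta_i^+-\beta_i^-\le\ell$. An algorithm may adaptively choose $\beta\in B$ and receive an independent sample from $\mu_\beta$. Its cost is the number of samples.

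\begin{assumption}[Bounded family]\label{a:real}
The measure $\nu$ is supported on $[0,n]^d$, and $F(\beta^+)-F(\beta^-)\le q$. The numbers $n,q\ge1$ are known.
\end{assumption}

Under this assumption $F$ is convex and nondecreasing in each coordinate. Our second assumption is optional.

\begin{assumption}[Integer statistics]\label{a:int}
The number $n$ is an integer, and $\nu$ is supported on $\{0,\dots,n\}^d$.
\end{assumption}

The samples determine $\nu$ only up to a scalar, so we normalize by $Z(\beta^-)$. An atom that is unlikely at every parameter cannot be estimated from few samples. We therefore call $x$ \emph{$\delta$-visible} if $\max_{\beta\in B}\mu_\beta(\{x\})\ge\delta$.

Throughout, $\epsilon,\gamma\in(0,1/2]$, $\delta\in(0,1]$, and
\[
L=\log\frac{2nq(1+\ell)}{\epsilon\gamma\delta}.
\]
The dimension $d$ is fixed. The constants $C,c$ and those in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$. A tilde hides powers of $L$.

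\subsection{Algorithm}

For $\beta,\beta'\in B$ and $p\in\R^d$, define the \emph{overlap} and the \emph{gap}
\begin{align*}
\ov(\beta,\beta')&=1-\TV(\mu_\beta,\mu_{\beta'}),\\
D(\beta,p)&=F(\beta)-\ip p\beta-\min_{\beta''\in B}\bigl(F(\beta'')-\ip p{\beta''}\bigr)\ \ge 0.
\end{align*}
We use the constants
\[
\kappa_0=1+\log(2d+2),\qquad \kappa=2\kappa_0+20d,\qquad \alpha=\tfrac12e^{-2\kappa}.
\]

Each window approximately minimizes $F+R$, where $R$ ranges over one of two explicit families of convex penalties. For general statistics, put
\[
\theta=q^{-1/2},\qquad y_i(\beta)=\beta_i^+-\beta_i+\frac1n,\qquad z_j=\frac{q(1+\theta)^j}{\ell+1/n}.
\]
Let $m$ be the least index with $z_m\ge2qn$. Then $m=O(\sqrt q\,L)$ and $z_m\le4qn$. The first family is
\begin{equation}\label{e:real}
R_u(\beta)=-\sum_{i=1}^d\bigl(q\log y_i(\beta)+z_{u_i}\beta_i\bigr),\qquad u\in\{0,\dots,m\}^d.
\end{equation}
If Assumption \ref{a:int} holds and $n<\sqrt q$, we use instead
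\begin{equation}\label{e:int}
R_p(\beta)=-\ip p\beta,\qquad p\in\{0,\tfrac12,1,\dots,n\}^d.
\end{equation}

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item \emph{Place the windows.} For each penalty $R$, find $w\in B$ with $(F+R)(w)\le\min_B(F+R)+\kappa_0$, using Proposition \ref{p:opt}. Let $\W$ be the indexed family of these points.

\item \emph{Build a sparse graph.} Draw $CL$ pilot samples at each window. Join two windows if their empirical measures differ by at most $1-\alpha/2$ on every halfspace. Call the resulting graph $\widehat G$.

\item \emph{Estimate the weights.} Put $\W_0=\W$ and $J=\lceil\log_2|\W|\rceil+1$. For $j=1,\dots,J$, let $\W_j$ be a maximal subset of $\W_{j-1}$ whose pairwise distances in $\widehat G$ exceed $2^j$. Join each $w\in\W_{j-1}\setminus\W_j$ to a parent in $\W_j$ by a path of length at most $2^j$. Estimate the change of $F$ along that path by \eqref{e:edge}, with $C2^jJ^2L/\epsilon^2$ fresh samples at both ends of each edge. Sum these estimates from the root $w_*\in\W_J$ to obtain an estimate $\widehat F_w$ of $F(w)-F(w_*)$.

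\item \emph{Reweight.} Draw $M=\lceil CL/(\delta\epsilon^2)\rceil$ fresh samples $X_{w,t}$ at each window, and form
\[
S(x)=\sum_{w\in\W}e^{\ip wx-\widehat F_w},\qquad
\widetilde\nu=\frac1M\sum_{w\in\W}\sum_{t=1}^M\frac{\mathbf 1_{X_{w,t}}}{S(X_{w,t})},
\]
where $\mathbf 1_X$ is the unit mass at $X$. Return $\widehat\nu=\widetilde\nu\big/\int e^{\ip{\beta^-}x}\,\widetilde\nu(dx)$.
\end{enumerate}
The algorithm stops and reports failure if it exceeds the sample bound in Theorem \ref{t:main}.

\subsection{Main theorem}

\begin{theorem}[Upper bound]\label{t:main}
Let Assumption \ref{a:real} hold. Put $s=\min\{\sqrt q,n\}$ if Assumption \ref{a:int} also holds, and $s=\sqrt q$ otherwise. Algorithm 1 uses
\[
O\!\left(\frac{L^{d+5}}{\epsilon^2}\Bigl(s^{\max\{2,d\}}+\frac{s^d}{\delta}\Bigr)\right)
\]
samples. With probability at least $1-\gamma$, its output satisfies both
\begin{align}
\left|\log\int e^{\ip\beta x}\,\widehat\nu(dx)-\log\frac{Z(\beta)}{Z(\beta^-)}\right|&\le\epsilon&&\text{for all }\beta\in B,\label{e:goal1}\\
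\left|\log\widehat\nu(\{x\})-\log\frac{\nu(\{x\})}{Z(\beta^-)}\right|&\le\epsilon&&\text{for all $\delta$-visible }x.\label{e:goal2}
\end{align}
\end{theorem}

When only \eqref{e:goal1} is wanted, take $\delta=1$. Both terms in the bound are necessary.

\begin{theorem}[Lower bound]\label{t:lower}
There are constants $A,\delta_0>0$, depending only on $d$, with the following property. Let $k\ge1$ be an integer, $\epsilon\le1/10$ and $\delta\le\delta_0$. Consider the instances that satisfy Assumptions \ref{a:real} and \ref{a:int} with
\[
n=2k,\qquad q=dAk^2,\qquad B=[0,Ak/2]^d.
\]
\begin{enumerate}
\item An algorithm that estimates $\log(Z(\beta)/Z(\beta^-))$ within $\epsilon$ for all $\beta\in B$, with probability at least $3/4$ on each instance, uses $\Omega(k^{\max\{2,d\}}/\epsilon^2)$ expected samples on some instance.
\item An algorithm that achieves \eqref{e:goal2} with probability at least $3/4$ on each instance uses $\Omega(k^d/(\delta\epsilon^2))$ expected samples on some instance.
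\end{enumerate}
\end{theorem}

These instances remain valid for larger $n$ and $q$. Without Assumption \ref{a:int}, they can also be rescaled to any $n$, by scaling $x$ and $\beta$ inversely. So for $s$ larger than a constant we may take $k$ of order $s$, and the two theorems match up to powers of $L$.

As an example, take the ferromagnetic Ising model on a graph $(V,E)$. Let $H$ record the number of agreeing edges and the number of plus spins, and let $B=[0,b]^2$ with $b$ fixed. Then $q=O(|V|+|E|)$, and polynomial-time samplers are available throughout $B$ \cite{JS93,RW99}. Theorem \ref{t:main} gives the partition function at all these couplings and fields from $\widetilde O((|V|+|E|)/\epsilon^2)$ samples.

\paragraph{Theory vs.\ practice.}
\begin{enumerate}
\item \textbf{Exact samples.} Suppose the algorithm makes at most $N$ calls. A sampler with total variation error $\gamma/N$ per call adds at most $\gamma$ to the failure probability, by coupling.
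\item \textbf{Cost model.} We count samples only. We do not optimize the arithmetic used to process them.
\item \textbf{Logarithmic factors.} We do not determine the optimal power of $L$, or the dependence of the constants on $d$. For $d=1$, the bounds of \cite{HK24} have better logarithmic factors.
\end{enumerate}

\section{Proof overview}

\paragraph{Error decomposition.}
Section \ref{s:error} treats an arbitrary family of windows. The final reweighting works if every point of the support has a bounded gap at some window. The weights are estimated along a hierarchy of paths. A path of length $k$ costs about $k^2/\epsilon^2$ samples, and about $N(k)$ such paths are needed, where $N(k)$ is a covering number of the overlap graph. If $N(k)\lesssim(s/k)^d$, the largest value of $k^2N(k)$ is of order $s^{\max\{2,d\}}$. This is the source of the exponent.

\paragraph{Locating windows.}
Near a phase transition, the sample mean is a very noisy estimate of $\nabla F$. In Section \ref{s:opt} we use a centerpoint of the sample instead. It is a subgradient of $F$ up to a constant additive error, whatever the variance. A cutting-plane method then finds each window from $O(L^2)$ samples.

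\paragraph{Real-valued and integer-valued statistics.}
Section \ref{s:real} shows that the windows from \eqref{e:real} form a $d$-dimensional grid of side $m$ in which neighbors overlap. The windows from \eqref{e:int} need not form such a grid. Section \ref{s:int} bounds their covering numbers by cutting the box into convex bodies. Each body has an integer direction in which it can be crossed in $O(k)$ steps, and this allows an induction on the dimension.

\paragraph{Lower bounds.}
Section \ref{s:lower} perturbs a discrete Gaussian density of states in three ways.

\section{Relative Error of the Estimator}\label{s:error}

\subsection{Main Result}

Call $\W$ \emph{complete} if every $x$ in the support of $\nu$ has $D(w,x)\le\kappa$ for some $w\in\W$. Let $G$ be the graph on $\W$ that joins all pairs with overlap at least $\alpha$. Let $N(k)$ be the least number of sets covering $\W$, each of diameter at most $k$ in the metric of $G$. Define
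\[
\mathcal H=|\W|+\max_{1\le k\le\operatorname{diam}G}k^2N(k),
\]
where an empty maximum is zero.

\begin{theorem}[General error bound]\label{t:general}
Suppose that $\W$ is complete, $G$ is connected, and $\log|\W|=O(L)$. With probability at least $1-3\gamma/4$, Steps 2--4 achieve \eqref{e:goal1} and \eqref{e:goal2} and use
\[
O\!\left(\frac{L^4\mathcal H}{\epsilon^2}+\frac{L|\W|}{\delta\epsilon^2}\right)
\]
samples.
\end{theorem}

\subsection{Error Bounds}

We begin with the criterion for overlap that is used in the rest of the paper.

\begin{lemma}[Common slope]\label{l:common}
If $D(\beta,p)\le\kappa$ and $D(\beta',p)\le\kappa$ for some $p\in\R^d$, then $\ov(\beta,\beta')\ge\alpha$.
\end{lemma}

\begin{proof}
Let $\bar\beta=(\beta+\beta')/2$. Then
\[
F(\beta)+F(\beta')-2F(\bar\beta)=D(\beta,p)+D(\beta',p)-2D(\bar\beta,p)\le2\kappa.
\]
Hence $\int\sqrt{d\mu_\beta\,d\mu_{\beta'}}=e^{F(\bar\beta)-(F(\beta)+F(\beta'))/2}\ge e^{-\kappa}$. By Cauchy--Schwarz, the square of this integral is at most
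\[
\int\min(d\mu_\beta,d\mu_{\beta'})\int\max(d\mu_\beta,d\mu_{\beta'})\le2\ov(\beta,\beta').\qedhere
\]
\end{proof}

We estimate the difference of $F$ across an edge by Bennett's identity \cite{Ben76}. For windows $w,w'$, put $\Phi=F(w')-F(w)$ and
\[
f_t(x)=\frac1{1+e^{t-\ip{w'-w}x}},\qquad U(t)=\E_{\mu_w}f_t,\qquad V(t)=\E_{\mu_{w'}}(1-f_t).
\]
Since $1-f_t=e^{t-\ip{w'-w}x}f_t$, we have
\begin{equation}\label{e:bennett}
V(t)=e^{t-\Phi}U(t).
\end{equation}
Let $t_0$ be the unique $t$ at which the pilot sample averages for $U(t)$ and $V(t)$ agree.

\begin{lemma}[Pilot samples]\label{l:pilot}
With probability at least $1-\gamma/4$, the graph $\widehat G$ contains $G$, and every edge of $\widehat G$ satisfies $U(t_0),V(t_0)\ge\alpha/20$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:vc} and a union bound, we may assume that each pilot sample estimates every halfspace probability within $\alpha/100$. The likelihood ratio $r=d\mu_{w'}/d\mu_w$ is the exponential of an affine function, so total variation is attained on a halfspace. Thus $\widehat G$ contains $G$, and its edges have overlap at least $\alpha/3$.

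Fix an edge. The function $f_t$ is a mixture of indicators of halfspaces, so the pilot averages estimate $U$ and $V$ within $\alpha/100$, uniformly in $t$. Moreover,
\[
U(\Phi)=V(\Phi)=\int\frac r{1+r}\,d\mu_w\ge\tfrac12\ov(w,w')\ge\frac\alpha6.
\]
Now $U$ decreases and $V$ increases. By \eqref{e:bennett}, both $V(\Phi+1)-U(\Phi+1)$ and $U(\Phi-1)-V(\Phi-1)$ are at least $(1-e^{-1})\alpha/6>\alpha/50$. Therefore $|t_0-\Phi|\le1$. This gives $f_{t_0}\ge f_\Phi/e$ and $1-f_{t_0}\ge(1-f_\Phi)/e$. So $U(t_0)$ and $V(t_0)$ are at least $\alpha/(6e)\ge\alpha/20$.
\end{proof}

Let $\widehat U$ and $\widehat V$ be averages for $U(t_0)$ and $V(t_0)$ over $M'$ fresh samples each. The edge estimator is
\begin{equation}\label{e:edge}
\widehat\Phi=t_0+\log\max\{\widehat U,\alpha/40\}-\log\max\{\widehat V,\alpha/40\}.
\end{equation}

\begin{lemma}[Path error]\label{l:path}
Condition on pilot samples for which Lemma \ref{l:pilot} holds. Sum \eqref{e:edge} along a path with at most $k$ edges, using independent samples. If $0<\eta\le1$ and $M'\ge Ck/\eta^2$, the error exceeds $\eta$ with probability at most $2e^{-c\eta^2M'/k}$.
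\end{lemma}

\begin{proof}
Put $\phi(y)=\log\max\{y,\alpha/40\}$. For $u\in[\alpha/20,1]$ and $y\in[0,1]$,
\[
|\phi(y)-\log u-(y-u)/u|\le C(y-u)^2.
\]
Together with \eqref{e:bennett}, this shows that each $\widehat\Phi$ has bias $O(1/M')$. The bias of the sum is thus $O(k/M')\le\eta/2$.

The sum is a function of at most $2kM'$ independent samples. Changing one sample changes it by $O(1/M')$, since $\phi$ is Lipschitz. McDiarmid's inequality gives the claim.
\end{proof}

\begin{lemma}[Weight error]\label{l:weights}
Condition on pilot samples for which Lemma \ref{l:pilot} holds. Step 3 uses $O(L^4\mathcal H/\epsilon^2)$ samples. With probability at least $1-\gamma/4$,
\begin{equation}\label{e:weights}
|\widehat F_w-F(w)+F(w_*)|\le\epsilon/8\qquad\text{for all }w\in\W.
\end{equation}
\end{lemma}

\begin{proof}
Parents exist by the maximality of $\W_j$. The set $\W_J$ is a single point because $\widehat G$ is connected. There are fewer than $|\W|$ paths in total. Apply Lemma \ref{l:path} to each with $\eta=\epsilon/(8J)$, and take a union bound. Each window is linked to the root by at most $J$ paths, which proves \eqref{e:weights}.

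Level $j$ uses $O(|\W_{j-1}|4^jJ^2L/\epsilon^2)$ samples, and it uses none if $|\W_{j-1}|=1$. For $j=1$ we have $|\W_0|\le\mathcal H$. Suppose $j\ge2$ and $|\W_{j-1}|\ge2$. Distances in $G$ are at least those in $\widehat G$, so $\operatorname{diam}G>2^{j-1}$ and $|\W_{j-1}|\le N(2^{j-1})$. Hence $|\W_{j-1}|4^j\le4\mathcal H$. Summing over the $J=O(L)$ levels gives the cost.
\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Theorem \ref{t:general}]
Condition on Steps 2 and 3 succeeding. Rescale $\nu$ so that $F(w_*)=0$; this does not change any $\mu_\beta$. For a nonnegative function $g$, \eqref{e:weights} gives
\begin{equation}\label{e:mean}
\E\int g\,d\widetilde\nu=\int g(x)\frac{\sum_we^{\ip wx-F(w)}}{S(x)}\,\nu(dx)\in\bigl[e^{-\epsilon/8},e^{\epsilon/8}\bigr]\int g\,d\nu.
\end{equation}
By completeness, each $x$ in the support has a window $w$ such that
\begin{equation}\label{e:dom}
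e^{\ip\beta x-F(\beta)}\le e^{\kappa}e^{\ip wx-F(w)}\le e^{\kappa+1}S(x)\qquad\text{for all }\beta\in B.
\end{equation}

\emph{Partition function.} Fix $\beta$ and take $g(x)=e^{\ip\beta x-F(\beta)}$. Then $M\int g\,d\widetilde\nu$ is a sum of independent variables in $[0,e^{\kappa+1}]$, with mean at least $M/2$. By the Chernoff bound, it is within a factor $e^{\epsilon/8}$ of its mean, except with probability $2e^{-c\epsilon^2M}$.

Take a union bound over a grid of $e^{O(L)}$ points that comes within $\ell^1$-distance $\epsilon/(16n)$ of every point of $B$. Both $F$ and $\widetilde F(\beta)=\log\int e^{\ip\beta x}\,\widetilde\nu(dx)$ are $n$-Lipschitz in $\ell^1$. Therefore $\sup_B|\widetilde F-F|\le3\epsilon/8$, except with probability $\gamma/8$.

\emph{Density of states.} If $x$ is $\delta$-visible, \eqref{e:dom} gives $\sum_w\mu_w(\{x\})\ge e^{-\kappa}\delta$. So there are at most $e^\kappa|\W|/\delta$ such points. The number of samples equal to $x$ is a sum of independent indicators with mean at least $e^{-\kappa}\delta M$. The Chernoff bound, a union bound and \eqref{e:mean} show that $|\log\widetilde\nu(\{x\})-\log\nu(\{x\})|\le\epsilon/4$ for all these points, except with probability $\gamma/8$.

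The final normalization adds an error of at most $3\epsilon/8$ to both estimates. The sample count follows from Lemma \ref{l:weights} and the choice of $M$.
\end{proof}

\section{Locating Windows}\label{s:opt}

\begin{proposition}\label{p:opt}
Let $R$ be a known differentiable convex function on $B$ with $|\partial_iR|\le4qn$ for all $i$. Using $O(L(L+\log(1/\gamma')))$ samples, one can find $w\in B$ such that, with probability at least $1-\gamma'$,
\[
(F+R)(w)\le\min_B(F+R)+\kappa_0.
\]
\end{proposition}

The proof combines the center-of-gravity method with the averaging certificate of Nemirovski, Onn and Rothblum \cite{NOR10}. The approximate subgradients come from the following lemma.

\begin{lemma}[Deep points have small gap]\label{l:deep}
Suppose that every closed halfspace containing $p$ has $\mu_\beta$-measure at least $\tau>0$. Then $D(\beta,p)\le\log(1/\tau)$.
\end{lemma}

\begin{proof}
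For $\beta'\in B$, restrict the expectation to the set $\{x:\ip{\beta'-\beta}{x-p}\ge0\}$. This gives
\[
e^{F(\beta')-F(\beta)}=\E_{\mu_\beta}e^{\ip{\beta'-\beta}x}\ge\tau e^{\ip{\beta'-\beta}p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:opt}]
Start with $K_1=B$. In round $t$, let $\beta_t$ be the centroid of $K_t$. Draw $C(L+\log(1/\gamma'))$ samples from $\mu_{\beta_t}$, and let $p_t\in[0,n]^d$ be a centerpoint of their empirical measure (Lemma \ref{l:center}). Put
\[
g_t=p_t+\nabla R(\beta_t),\qquad K_{t+1}=K_t\cap\{\beta:\ip{g_t}{\beta-\beta_t}\le0\}.
\]
Run $T=\lceil CL\rceil$ rounds.

By Lemma \ref{l:vc}, with probability at least $1-\gamma'$ every $p_t$ satisfies the hypothesis of Lemma \ref{l:deep} at $\beta_t$, with $\tau=1/(2d+2)$. On this event, for all $t$ and all $\beta\in B$,
\begin{equation}\label{e:subgrad}
(F+R)(\beta)\ge(F+R)(\beta_t)+\ip{g_t}{\beta-\beta_t}-\log(2d+2).
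\end{equation}

We claim that $\max_t\ip{g_t}{\beta-\beta_t}\ge-1$ for every $\beta\in B$. Suppose this fails at $\beta$. Then every $g_t$ is nonzero, so Lemma \ref{l:grunbaum} gives $\vol K_{T+1}\le(1-1/e)^T\vol B$. On the other hand, $|\ip{g_t}{\beta'-\beta}|\le5d\ell qn$ for all $\beta'\in B$. The copy of $B$ contracted towards $\beta$ by the factor $1/(1+5d\ell qn)$ therefore lies in $K_{T+1}$. This contradicts the choice of $T$.

By the minimax theorem, there is a probability vector $(\lambda_t)$ with $\sum_t\lambda_t\ip{g_t}{\beta-\beta_t}\ge-1$ for all $\beta\in B$. It can be found from the observed data by linear programming. Return $w=\sum_t\lambda_t\beta_t$. Averaging \eqref{e:subgrad} and using convexity proves the claim.
\end{proof}

Both families \eqref{e:real} and \eqref{e:int} satisfy the derivative bound in Proposition \ref{p:opt}. In the next two sections we assume that Step 1 has succeeded for every penalty.

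\section{Analysis of Real-Valued Statistics}\label{s:real}

\subsection{Main Result}

Write $w_u$ for the window associated with $R_u$.

\begin{theorem}\label{t:real}
The windows from \eqref{e:real} are complete, and $\ov(w_u,w_{u+e_i})\ge\alpha$ whenever $u$ and $u+e_i$ belong to $\{0,\dots,m\}^d$. Consequently $G$ is connected and $\mathcal H=O(m^{\max\{2,d\}})$.
\end{theorem}

The penalties place a grid on a combination of the parameter and the slope, instead of on either one alone. This is in the spirit of Dudley's approximation of convex bodies \cite{Dud74}.

\subsection{Stability of the Minimizer}

\begin{lemma}\label{l:stable}
Let $p\in\R^d$, and let $\beta^*$ minimize $F-\ip p\cdot$ on $B$. Put $\zeta_i=p_i+q/y_i(\beta^*)$. If $\zeta_i\le z_{u_i}\le(1+\theta)\zeta_i$ for every $i$, then $D(w_u,p)\le\kappa$.
\end{lemma}

\begin{proof}
Write $y_i^*=y_i(\beta^*)$. Raising coordinate $i$ of $\beta^*$ to $\beta_i^+$ increases $F$ by at most $q$. By optimality, it increases $F$ by at least $p_i(\beta_i^+-\beta_i^*)$. Also $p_i\le\zeta_i\le z_m\le4qn$. Therefore
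\[
\zeta_iy_i^*=p_i(\beta_i^+-\beta_i^*)+p_i/n+q\le6q.
\]
It follows that $\xi_i=(z_{u_i}-\zeta_i)y_i^*/q$ lies in $[0,6\theta]$.

Let $\Psi=R_u+\ip p\cdot$. For $\beta\in B$, put $t_i=y_i(\beta)/y_i^*$. Minimizing over each $t_i>0$ gives
\[
\Psi(\beta)-\Psi(\beta^*)=q\sum_i\bigl((1+\xi_i)(t_i-1)-\log t_i\bigr)
\ge q\sum_i\bigl(\log(1+\xi_i)-\xi_i\bigr)\ge-\frac q2\sum_i\xi_i^2\ge-18d.
\]
Hence
\[
D(w_u,p)=(F+R_u)(w_u)-(F+R_u)(\beta^*)-\bigl(\Psi(w_u)-\Psi(\beta^*)\bigr)\le\kappa_0+18d.\qedhere
\]
\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Theorem \ref{t:real}]
For $p=x\in[0,n]^d$, the numbers $\zeta_i$ in Lemma \ref{l:stable} lie in $[z_0,2qn]$. Choose $u_i$ to be the least index with $z_{u_i}\ge\zeta_i$. The lemma gives $D(w_u,x)\le\kappa$, which proves completeness.

Next fix $u$. Let $\beta^*$ be an exact minimizer of $F+R_u$, and put $p=-\nabla R_u(\beta^*)$. The first-order optimality condition shows that $\beta^*$ also minimizes $F-\ip p\cdot$ on $B$. For this $p$ we have $\zeta_j=z_{u_j}$ for all $j$. Lemma \ref{l:stable} thus applies to both $u$ and $u+e_i$, and Lemma \ref{l:common} gives the overlap.

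So $G$ contains the nearest-neighbor grid on $\{0,\dots,m\}^d$. It follows that $\operatorname{diam}G\le dm$ and $N(k)\le C(1+m/k)^d$, which gives the bound on $\mathcal H$.
\end{proof}

\section{Analysis of Integer-Valued Statistics}\label{s:int}

\subsection{Main Result}

\begin{theorem}\label{t:int}
Under Assumption \ref{a:int}, the windows from \eqref{e:int} are complete, $G$ is connected, and $\mathcal H=O(L^dn^{\max\{2,d\}})$.
\end{theorem}

We first compare $G$ with a metric on the whole box. For $\beta,\beta'\in B$, let $\rho(\beta,\beta')$ be the least number of steps in a chain in $B$ from $\beta$ to $\beta'$ whose consecutive overlaps are at least $1/2$.

\subsection{Chains of Overlapping Distributions}

\begin{lemma}[Segments]\label{l:segment}
Let $\beta$ and $\beta+ta$ lie in $B$, with $t>0$. Put $\sigma=\ip a{\nabla F(\beta+ta)-\nabla F(\beta)}$. Then $\rho(\beta,\beta+ta)\le1+\sqrt{t\sigma}$. If $a\in\Z^d$, then also $\rho(\beta,\beta+ta)\le1+2\sigma$.
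\end{lemma}

\begin{proof}
Walk along the segment. End each step when the total variation distance from its starting point reaches $1/2$, or when the segment ends. Consider a step of the first kind, with increments $t_j$ and $\sigma_j$.

The product $t_j\sigma_j$ is the sum of the two relative entropies between the endpoints of the step. By Pinsker's inequality, $t_j\sigma_j\ge1$. So the number of these steps is at most $\sum_j\sqrt{t_j\sigma_j}\le\sqrt{t\sigma}$.

If $a\in\Z^d$, then $Y=\ip ax$ is an integer, and the likelihood ratio across the step is increasing in $Y$. The changes in the probabilities $\Pr(Y>y)$, $y\in\Z$, are therefore nonnegative. Their maximum is the total variation distance, and their sum is $\sigma_j$. Thus $\sigma_j\ge1/2$.
\end{proof}

\begin{lemma}[Shadowing]\label{l:shadow}
The distance in $G$ between two windows at distinct parameters $w,w'$ is at most $\rho(w,w')$.
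\end{lemma}

\begin{proof}
Let $w=\beta_0,\dots,\beta_k=w'$ be a shortest chain. For $1\le j\le k$, the measure $\min(\mu_{\beta_{j-1}},\mu_{\beta_j})$ has mass at least $1/2$. Let $x_j\in\{0,\dots,n\}^d$ be an integer centerpoint for it (Lemma \ref{l:center}). By Lemma \ref{l:deep},
\[
D(\beta_{j-1},x_j),\ D(\beta_j,x_j)\le(d+1)\log2.
\]
For $1\le j<k$, let $w_j$ be the window associated with $p=(x_j+x_{j+1})/2$. The function $D(\cdot,x_j)+D(\cdot,x_{j+1})$ differs from $2(F+R_p)$ by a constant. Comparing $w_j$ with $\beta_j$ gives
\[
D(w_j,x_j)+D(w_j,x_{j+1})\le2(d+1)\log2+2\kappa_0\le\kappa.
\]
Both terms are nonnegative. By Lemma \ref{l:common}, consecutive members of $w,w_1,\dots,w_{k-1},w'$ have overlap at least $\alpha$.
\end{proof}

\subsection{A Covering Bound}

We state the covering bound in a form that is stable under restriction to lattice hyperplanes.

\begin{definition}
Let $f$ be a convex function on a box $P\subseteq\R^r$, and let $\rho$ be a pseudometric on $P$. For a segment from $\beta$ to $\beta+ta$ in $P$, let $\sigma$ be the increase in the derivative of $\tau\mapsto f(\beta+\tau a)$ between $0+$ and $t-$. The pair $(f,\rho)$ is \emph{$A$-admissible} if every such segment satisfies
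\[
\rho(\beta,\beta+ta)\le A(1+\sqrt{t\sigma}),\qquad\text{and}\qquad\rho(\beta,\beta+ta)\le A(1+\sigma)\ \text{ when }a\in\Z^r.
\]
We say that $f$ has \emph{slope ranges} $n_1,\dots,n_r$ if, for each $i$, its difference quotients in coordinate $i$ lie in one interval of length $n_i$.
\end{definition}

\begin{proposition}\label{p:cover}
Let $(f,\rho)$ be $A$-admissible on a compact box $P$ with side lengths $\ell_i$. Suppose that $f$ has slope ranges $n_i\ge k\ge1$, and that $\sum_i\ell_in_i\le\Lambda$. Then $P$ is covered by at most
\[
C\log^r(2+\Lambda)\prod_{i=1}^r\frac{n_i}k
\]
sets of $\rho$-diameter at most $Ck$. Here $C$ depends only on $r$ and $A$.
\end{proposition}

The bodies in the proof are analogues of Macbeath regions \cite{Mac52}, and the way we count them follows the idea of economic cap coverings \cite{BL88}. The use of an integer direction to bound the length of a path goes back to diameter bounds for lattice polytopes \cite{KO92}.

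\begin{proof}
We use induction on $r$. The case $r=0$ is trivial. In this proof, constants may depend on $r$ and $A$.

\medskip\noindent\emph{Step 1: Extension to $\R^r$.}
Subtract a linear function, so that the slopes in coordinate $i$ lie in $[-n_i/2,n_i/2]$. Let $\bar\beta$ be the nearest point of $P$ to $\beta$. Extend $f$ and $\rho$ by
\[
f(\beta)=f(\bar\beta)+\sum_in_i|\beta_i-\bar\beta_i|,\qquad\rho(\beta,\beta')=\rho(\bar\beta,\bar\beta').
\]
The extension is the infimal convolution of $f$ with a norm, so it is convex. Its subgradients lie in $\Pi=\prod_i[-n_i,n_i]$.

A segment with direction $a$ splits into at most $2r+1$ pieces on which both $\bar\beta$ and the added term are affine. On each piece, the direction of $\bar\beta$ is $a$ with some coordinates set to zero. Hence the extended pair is $(2r+1)A$-admissible.

\medskip\noindent\emph{Step 2: Local bodies.}
For $h>0$, define
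\[
\Delta_\beta(v)=f(\beta+v)+f(\beta-v)-2f(\beta),\qquad M(\beta,h)=\{v:\Delta_\beta(v)\le h\}.
\]
The function $\Delta_\beta$ is convex and even, and it vanishes at $0$. For $\beta\in P$,
\begin{equation}\label{e:growth}
\Delta_\beta(v)\ge2\sum_in_i|v_i|-3\Lambda.
\end{equation}
So $M=M(\beta,h)$ is a symmetric convex body. Write $\|\cdot\|$ for the norm with unit ball $M$. Choose a subgradient $g$ of $f$ at $\beta$, and put $\Gamma(v)=f(\beta+v)-f(\beta)-\ip gv$. Then $\Gamma\ge0$ and $\Gamma(v)+\Gamma(-v)=\Delta_\beta(v)$. By convexity,
\begin{equation}\label{e:G}
0\le\Gamma(v)\le h\|v\|\qquad(v\in M).
\end{equation}

For $u\in M/2$ we claim that
\begin{equation}\label{e:macbeath}
M/4\subseteq M(\beta+u,h)\subseteq2M.
\end{equation}
If $v\in M/2$, then $\Delta_{\beta+u}(v)\le\Gamma(u+v)+\Gamma(u-v)\le2h$. Halving $v$ gives the first inclusion. For the second, $\beta\pm v/2$ is the midpoint of $\beta+u\pm v$ and $\beta-u$. Thus, for $v\in M(\beta+u,h)$,
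\[
\Delta_\beta(v/2)\le\tfrac12\Delta_{\beta+u}(v)+\Delta_\beta(u)\le h.
\]

\medskip\noindent\emph{Step 3: The height and a lattice basis.}
For $\beta\in P$, let
\[
\lambda(\beta,h)=\min\{h\|a\|:a\in\Z^r\setminus\{0\}\}.
\]
By \eqref{e:growth}, $\lambda(\beta,h)\ge k$ when $h\ge3\Lambda$. Since $M(\beta,h)$ increases with $h$, we have $\lambda(\beta,2h)\le2\lambda(\beta,h)$. Let $h(\beta)$ be the least $h\in\{k^2,2k^2,4k^2,\dots\}$ with $\lambda(\beta,h)\ge k$. There are $O(\log(2+\Lambda))$ possible values, and
\begin{equation}\label{e:dichotomy}
h(\beta)=k^2,\qquad\text{or else}\qquad\lambda(\beta,h(\beta))<2k\ \text{ and }\ h(\beta)\le6\Lambda.
\end{equation}

Fix one value $h$ and a point $\beta$ with $h(\beta)=h$. Lemma \ref{l:basis} gives a basis $a_1,\dots,a_r$ of $\Z^r$ such that the numbers $\lambda_i=h\|a_i\|$ satisfy
\[
\lambda_i\ge k,\qquad\lambda_1\le C\lambda(\beta,h),\qquad\vol M\le C\prod_i(h/\lambda_i).
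\]
If $v=\sum_jt_ja_j\in M$, then $M$ contains the convex hull of $\pm v$ and the points $\pm ha_j/\lambda_j$ for $j\ne i$. Comparing volumes gives
\begin{equation}\label{e:box}
|t_i|\le Ch/\lambda_i.
\end{equation}
Consequently, for some constant $\eta\in(0,1/2]$ depending only on $r$,
\[
9\eta M\subseteq Q:=\Bigl\{\sum_it_ia_i:|t_i|\le\frac h{2r\lambda_i}\Bigr\}\subseteq M/2.
\]

Among the points of $P$ with this value of $h$, choose a maximal family of \emph{centers} for which the sets $\beta+\eta M(\beta,h)$ are disjoint. Step 5 will bound its size. For any $\beta'$ with $h(\beta')=h$, the set $\beta'+\eta M(\beta',h)$ meets $\beta+\eta M$ for some center $\beta$. Applying \eqref{e:macbeath} twice at a common point gives $M(\beta',h)\subseteq8M$. Hence $\beta'\in\beta+9\eta M\subseteq\beta+Q$. So the sets $\beta+Q$, over all centers and all $h$, cover $P$.

\medskip\noindent\emph{Step 4: Covering one set $\beta+Q$.}
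Suppose that $\tau a\in M/2$. By \eqref{e:G} and convexity, the one-sided derivatives of $\Gamma$ in direction $a$ lie in $[-h/\tau,h/\tau]$ at every point of $M/2$. This has two consequences on $\beta+Q$. First, $f$ has slope ranges $4\lambda_i$ in the coordinates $t_i$. Second, every segment has $t\sigma\le4h$.

If $h=k^2$, the second consequence shows that $\beta+Q$ has $\rho$-diameter $O(k)$.

Otherwise $\lambda_1=O(k)$ by \eqref{e:dichotomy}. Moving in the integer direction $a_1$, each point of $\beta+Q$ is within $\rho$-distance $O(k)$ of the slice $t_1=0$. In the coordinates $t_2,\dots,t_r$, this slice is a box carrying a $(2r+1)A$-admissible pair. Its slope ranges are $4\lambda_i\ge k$, and the sum of side length times slope range is at most $4h\le24\Lambda$. The induction hypothesis applies to it.

In both cases, $\beta+Q$ is covered by at most
\begin{equation}\label{e:onebody}
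C\log^{r-1}(2+\Lambda)\prod_{i=1}^r\frac{\lambda_i}k
\end{equation}
sets of diameter $O(k)$.

\medskip\noindent\emph{Step 5: Counting the centers.}
It remains to show that, for each $h$,
\begin{equation}\label{e:volume}
\sum_{\text{centers}}\ \prod_i\lambda_i\le C\prod_in_i.
\end{equation}
To each center we assign a set of slopes of volume at least $c\prod_i\lambda_i$. We then show that these sets lie in $\Pi$ and have bounded overlap.

Put $K=2(r+2)$, and let $M^\circ$ be the polar body of $M$. We first find $p_0\in hM^\circ$ such that
\begin{equation}\label{e:center}
\Gamma(v)-\ip{p_0}v\ge h\qquad\text{whenever }\|v\|=K.
\end{equation}
By the minimax theorem and Carath\'eodory's theorem, it suffices to prove the following. For any convex combination $b=\sum_{j=1}^{r+2}\tau_jv_j$ with $\|v_j\|=K$,
\[
\sum_j\tau_j\Gamma(v_j)+h\|b\|\ge h.
\]
This is clear if $\|b\|>1$. Otherwise, order the terms so that $\tau_1\ge1/(r+2)$, and put $u=\tau_1v_1$. Then $\|u/2\|\ge1$. Convexity, $\Gamma(0)=0$ and \eqref{e:G} give
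\[
2h\le2\Gamma(u/2)+2\Gamma(-u/2)\le\Gamma(u)+\Gamma(b-u)+\Gamma(-b)\le\sum_j\tau_j\Gamma(v_j)+h\|b\|.
\]
This proves \eqref{e:center}.

Assign to the center $\beta$ the set
\[
\Sigma_\beta=g+p_0+\frac h{2K}M^\circ.
\]
By \eqref{e:box}, and because the basis has determinant $\pm1$, we have $\vol\Sigma_\beta\ge c\prod_i\lambda_i$.

Fix $p\in\Sigma_\beta$ and write $f_p=f-\ip p\cdot$. By \eqref{e:center} and convexity,
\begin{equation}\label{e:coercive}
f_p(\beta+v)-f_p(\beta)\ge\frac h{2K}\|v\|\qquad\text{for }\|v\|\ge K.
\end{equation}
So $f_p$ attains its minimum in $\beta+KM$. In particular $p$ is a subgradient of $f$, and $p\in\Pi$.

Since $p-g\in2hM^\circ$ and $\Gamma\ge0$, the minimum of $f_p$ is at least $f_p(\beta)-2Kh$. By \eqref{e:G}, we also have $f_p\le f_p(\beta)+3h$ on $\beta+M$. Together with \eqref{e:coercive}, this gives
\[
\beta+M\ \subseteq\ T_p:=\{f_p\le\min f_p+(2K+3)h\}\ \subseteq\ \beta+2K(2K+3)M.
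\]
The set $T_p$ does not depend on the center. For the centers with $p\in\Sigma_\beta$, the sets $\beta+\eta M$ are disjoint subsets of $T_p$, and each has volume at least $c\vol T_p$. Therefore $p$ belongs to $O(1)$ of the sets $\Sigma_\beta$. Integrating over $\Pi$ proves \eqref{e:volume}.

Finally, sum \eqref{e:onebody} over the centers and over the $O(\log(2+\Lambda))$ values of $h$.
\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Theorem \ref{t:int}]
For $x\in\{0,\dots,n\}^d$, the window associated with $p=x$ has gap at most $\kappa_0$ at $x$. So $\W$ is complete. Windows at the same parameter are adjacent in $G$. Changing one coordinate at a time and using Lemmas \ref{l:segment} and \ref{l:shadow}, we see that $G$ is connected, with diameter at most $d(2n+1)$.

By Lemma \ref{l:segment}, the pair $(F,\rho)$ is $2$-admissible on $B$. Its slope ranges are $n,\dots,n$. Apply Proposition \ref{p:cover} with $\Lambda=d\ell n$. For each $1\le k\le n$, it covers $B$ by $O(L^d(n/k)^d)$ sets of $\rho$-diameter $O(k)$.

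Lemma \ref{l:shadow} transfers these covers to $G$. For bounded $k$ we use instead $N(k)\le|\W|=(2n+1)^d$. Hence $N(k)=O(L^d(1+n/k)^d)$ for all $k\ge1$, which gives the bound on $\mathcal H$.
\end{proof}

\section{Lower Bounds}\label{s:lower}

We use a standard change-of-measure argument, as do the one-parameter lower bounds of \cite{Kol18,HK24}.

\begin{lemma}\label{l:change}
Let $\nu_j=e^{g_j}\nu$ for $1\le j\le N$, where $0\le g_j\le1$. Suppose that, for each $j$, no output is correct for both $\nu$ and $\nu_j$. Suppose also that $\sum_j\Var_{\mu_\beta}(g_j)\le V$ for all $\beta\in B$. Then an algorithm that is correct with probability at least $3/4$ on each of these instances uses at least $N/(2V)$ expected samples on $\nu$.
\end{lemma}

\begin{proof}
Let $\mu_{j,\beta}$ be the Gibbs distribution of $\nu_j$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
\[
\KL(\mu_\beta\|\mu_{j,\beta})=\log\E_{\mu_\beta}e^{g_j-\E_{\mu_\beta}g_j}\le\Var_{\mu_\beta}(g_j).
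\]
The event that the output is correct for $\nu$ has probability at least $3/4$ under $\nu$, and at most $1/4$ under $\nu_j$. The relative entropy between the two transcripts is therefore at least $\frac12\log3>\frac12$. By the chain rule, it equals the expected sum of the relative entropies of the samples drawn. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Choose $A$ so that $\sum_{y\in\Z^d\setminus\{0\}}e^{-A|y|^2/2}\le1/10$. Every measure on $[0,2k]^d$ satisfies $F(\beta^+)-F(0)\le dAk^2$, so all the instances below are valid. Let
\[
\nu(\{2y\})=e^{-A|y|^2/2},\qquad y\in\{0,\dots,k\}^d.
\]
Then $\mu_\beta(\{2y\})$ is proportional to $e^{-A|y-2\beta/A|^2/2}$. In particular, $\mu_{Ay/2}(\{2y\})\ge9/10$. For $0\le g\le1$ we use the inequalities
\begin{equation}\label{e:shift}
\E g\le\log\E e^g\le2\E g.
\end{equation}

\emph{The bound $k^d/\epsilon^2$.} For $y\ne0$, let $g_y$ equal $10\epsilon$ at $2y$ and $0$ elsewhere. By \eqref{e:shift}, this perturbation increases $F(Ay/2)-F(0)$ by at least $9\epsilon-2\epsilon>2\epsilon$. Also $\sum_y\Var_{\mu_\beta}(g_y)\le100\epsilon^2$. Apply Lemma \ref{l:change} with $N\ge k^d$.

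\emph{The bound $k^2/\epsilon^2$.} Take the single perturbation $g(x)=5\epsilon x_1/k$. Its mean is at least $9\epsilon$ at $\beta^+$ and at most $\epsilon$ at $0$. So it increases $F(\beta^+)-F(0)$ by more than $2\epsilon$. Under each $\mu_\beta$, the variable $x_1/2$ is a discrete Gaussian on $\{0,\dots,k\}$, with fixed width and with center in $[0,k]$. Its variance is $O(1)$, so Lemma \ref{l:change} applies with $V=O(\epsilon^2/k^2)$. This completes the first part.

\emph{The bound $k^d/(\delta\epsilon^2)$.} For $y\in\{0,\dots,k-1\}^d$, add an atom
\[
\nu(\{2y+e_1\})=C_1\delta\sqrt{\nu(\{2y\})\,\nu(\{2y+2e_1\})}.
\]
By the arithmetic--geometric mean inequality, the new atoms have total probability at most $C_1\delta$ at every $\beta$.

At $\beta=A(y+e_1/2)/2$, the atoms $2y$ and $2y+2e_1$ have equal weight. The total weight of the old atoms is at most a constant $C_2$ times this weight. Take $C_1=2C_2$ and $\delta_0=1/(4C_1)$. The atom $2y+e_1$ then has probability at least $C_1\delta/(C_2(1+C_1\delta))\ge\delta$, so it is $\delta$-visible.

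Let $g_y$ equal $10\epsilon$ at $2y+e_1$ and $0$ elsewhere. This atom remains visible after the perturbation. By \eqref{e:shift}, the logarithm of its normalized mass increases by at least $10\epsilon-20\epsilon C_1\delta\ge5\epsilon$. Finally, $\sum_y\Var_{\mu_\beta}(g_y)\le100C_1\delta\epsilon^2$. Lemma \ref{l:change} with $N=k^d$ proves the second part.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
For either family of penalties, $|\W|=O(L^ds^d)$ and $\log|\W|=O(L)$. Apply Proposition \ref{p:opt} to each penalty with $\gamma'=\gamma/(4|\W|)$. Step 1 uses $O(L^2|\W|)$ samples, and it succeeds with probability at least $1-\gamma/4$.

On this event, Theorem \ref{t:real} or Theorem \ref{t:int} shows that $\W$ is complete, that $G$ is connected, and that
\[
\mathcal H=O\bigl(L^{\max\{2,d\}}s^{\max\{2,d\}}\bigr).
\]
Theorem \ref{t:general} now gives \eqref{e:goal1} and \eqref{e:goal2}, with a further failure probability of at most $3\gamma/4$. Since $\max\{2,d\}+4\le d+5$, the total number of samples is within the stated bound.
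\end{proof}

\appendix
\section{Appendix}

We collect the classical results used above.

\begin{lemma}[Uniform convergence on halfspaces \cite{Tal94}]\label{l:vc}
Draw at least $C(d+\log(1/\gamma'))/\eta^2$ independent samples from a distribution on $\R^d$. With probability at least $1-\gamma'$, the empirical measure of every open or closed halfspace is within $\eta$ of its probability.
\end{lemma}

\begin{lemma}[Centerpoints \cite{Rad46,Doi73,BO17}]\label{l:center}
Let $\pi$ be a measure of mass $t>0$ on a finite set $X\subset\R^d$. There is a point $p\in\conv X$ such that every closed halfspace containing $p$ has measure at least $t/(d+1)$. If $X\subset\Z^d$, there is a point $p\in\Z^d\cap\conv X$ with the same property and with the bound $2^{-d}t$.
\end{lemma}

\begin{proof}
Consider the sets $\conv Y$, where $Y\subseteq X$ and $\pi(Y)>(1-1/j)t$. Any $j$ of them have a point of $X$ in common.

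For $j=d+1$, Helly's theorem gives a point $p$ in all of them. For $j=2^d$ and $X\subset\Z^d$, we use Doignon's theorem: a finite family of convex sets has a common integer point if every subfamily of at most $2^d$ sets does.

Suppose that a closed halfspace containing $p$ had measure less than $t/j$. The points of $X$ outside it would form one of the sets $Y$, and $\conv Y$ would miss $p$. This is a contradiction.
\end{proof}

\begin{lemma}[Gr\"unbaum \cite{Gru60}]\label{l:grunbaum}
If the boundary of a halfspace passes through the centroid of a convex body, then the halfspace contains at most a fraction $1-1/e$ of the volume of the body.
\end{lemma}

\begin{lemma}[Minkowski's second theorem and Mahler's basis lemma \cite{Cas59}]\label{l:basis}
Let $\|\cdot\|$ be a norm on $\R^r$ with unit ball $M$. There is a basis $a_1,\dots,a_r$ of $\Z^r$ such that
\[
\|a_1\|=\min_{a\in\Z^r\setminus\{0\}}\|a\|,\qquad\vol(M)\prod_{i=1}^r\|a_i\|\le2^rr!.
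\]
\end{lemma}

\end{document}
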